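\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gen}{\mathcal{G}}
\newcommand{\up}{\mu_{\rm up}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}~~}

\title{On Simpler Proofs for Language Generation\\ with Bounded Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleinberg, Mehrotra, Saberi, and Velegkas proved that any countable collection of infinite languages can be generated in the limit by a learner that sees only the current example, provided that no example is repeated infinitely often. We give a simpler proof. Send each string to a later string that resembles it as closely as possible, and output the orbit of the current example under this map. The proof forms no intersections of languages, and the generator never tests whether a set is infinite.

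We then reprove their minimax density theorem for memoryless, sliding-window, and adaptive-buffer generators. Symmetric chain decompositions turn out to be unnecessary, and one explicit instance gives both upper bounds. Finally, we shorten the analysis of their learner for approximate identification. All three theorems are proved at full strength and from first principles.
\end{abstract}

\tableofcontents

\section{Introduction}

In the model of Gold \cite{Gol67}, a learner reads an enumeration of an unknown language and must eventually name it. Angluin \cite{Ang80} characterized when this is possible, and many natural collections fail her condition. Kleinberg and Mullainathan \cite{KM24} asked the learner only to produce new members of the language, and found that every countable collection then becomes learnable.

Their learner consults everything it has read. Kleinberg, Mehrotra, Saberi, and Velegkas \cite{KMSV26} discovered that it need not remember anything, so long as the adversary repeats each string only finitely often. Their generator takes the intersection of several languages containing the current example. Correctness pushes it to use more languages, while the need for an infinite output pushes it to use fewer, and the proof has to reconcile the two. This suggests a question:
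\begin{center}
\textit{Can a memoryless generator be built so that its outputs are infinite automatically?}
\end{center}

\subsection{Model and Results}

The three theorems below are the headline results of \cite{KMSV26}. Our contribution is their proofs. Full definitions are in Section~\ref{sec:prelim}.

\subsubsection{Generation without Memory}

A memoryless generator is a function $\gen$ from strings to infinite sets of strings. It generates a language $K$ from an enumeration $x_1,x_2,\dots$ if $\gen(x_t)\subseteq K$ for all large $t$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{KMSV26}}]\label{thm:main}
For any countable collection $\cL$ of infinite languages, there is a memoryless set-based generator that generates each $K\in\cL$ in the limit from every finitely repeating enumeration of $K$.
\end{theorem}

\noindent The proof is in Section~\ref{sec:memoryless} and can be read on its own.

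\subsubsection{Density with Windows and Buffers}

For collections of $k$ languages, let $\rho^{\rm mem}(k)$, $\rho^{\rm win}(k,W)$, and $\rho^{\rm buf}(k,b)$ be the best upper densities that can be guaranteed with no memory, with the last $W$ examples, and with $b$ stored examples, respectively. Write $\beta(m)=\binom{m}{\lfloor m/2\rfloor}$.

\begin{theorem}[{\cite[Informal Theorem 1.2 and Section 4]{KMSV26}}]\label{thm:density}
For all $k,W\geq1$ and $b\geq0$,
\[
\rho^{\rm mem}(k)=\rho^{\rm win}(k,W)=\frac1{\beta(k-1)}
\qquad\text{and}\qquad
\rho^{\rm buf}(k,b)\geq\frac1{\beta(\max\{k-b-1,0\})}\,.
\]
In each model, some generator reaches the stated density on infinitely many rounds.
\end{theorem}

\noindent Since $\beta(0)=\beta(1)=1$, the buffer bound equals $1$ for $b\geq k-2$. The proof is in Section~\ref{sec:density}.

\subsubsection{Approximate Identification from the Last Guess}

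\begin{theorem}[{\cite[Theorem 1.3]{KMSV26}}]\label{thm:ident}
For any finite collection of infinite languages, there is an incremental learner whose guess, on every enumeration of every target $K$ in the collection, eventually differs from $K$ in only finitely many elements.
\end{theorem}

\noindent The proof is in Section~\ref{sec:ident}.

\subsection{Proof Overviews}

\paragraph{Proof overview of Theorem~\ref{thm:main}.}
Identify strings with positive integers. The argument of \cite{KMSV26} forms, for each $x$ and $n$, the intersection of those languages among $L_1,\dots,L_n$ that contain $x$. It outputs the last infinite one with $n\leq x$. It then bounds the set of bad inputs for a target $L_z$ by the union of all finite intersections of subfamilies of $\{L_1,\dots,L_z\}$.

We instead choose a single integer $f(x)>x$ for each $x$. Whatever the choice, the orbit $f(x),f(f(x)),\dots$ is infinite, so we may choose $f$ with only correctness in mind. The obvious choice works: let $f(x)$ agree with $x$ about membership in $L_1,L_2,\dots$ for as long as possible. For instance, if $L_i$ consists of the multiples of $i$, one may take $f(x)=x+x!$. The whole analysis is that each of the $2^z$ membership patterns on $L_1,\dots,L_z$ has at most one last occurrence.

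\paragraph{Proof overview of Theorem~\ref{thm:density}.}
For the lower bounds we keep the generators of \cite{KMSV26} and change the analysis. Label each element of the target by the set of other languages containing it. The original proof partitions the lattice of labels into symmetric chains, selects a dense chain, and removes its finite initial regions. We take the \emph{minimal} labels among those that occur infinitely often. They form an antichain, and their outputs already cover almost all of the target.

For the upper bounds, \cite{KMSV26} builds one instance for memoryless generators and a second, staged one for windows. We keep their middle-layer construction and their idea of a sparse separator, but need only one instance. Its enumeration is the permutation of $\N$ that exchanges the $n$th square with the $n$th nonsquare.

\paragraph{Proof overview of Theorem~\ref{thm:ident}.}
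The learner is that of \cite{KMSV26}: it moves to the next language on seeing a counterexample. We sort the languages by an explicit integer, in place of a topological sort of almost-containment.

\subsection{Discussion and Open Questions}

The savings are of different kinds. The original proof of Theorem~\ref{thm:main} is already short, and our gain is a more elementary mechanism, which also needs weaker queries to the collection (Remark~\ref{rem:oracle}). For Theorem~\ref{thm:density}, a proof of several pages becomes two lemmas, and the only combinatorial tool has a two-sentence proof. For Theorem~\ref{thm:ident}, the change is minor. We do not revisit the other statements of \cite{KMSV26}, such as those on lower density, and we do not determine the exact value of $\rho^{\rm buf}(k,b)$.

\subsection{Related Work}

\paragraph{Generation with bounded memory.}
The closest work is \cite{KMSV26}, which contains the only earlier proofs of these theorems that we know. Our proof of Theorem~\ref{thm:main} shares two things with theirs. The example $x$ serves as a clock, limiting attention to $L_1,\dots,L_x$. Also, the exceptions are finite because $z$ languages give only finitely many combinations. The incremental model is due to Lange and Zeugmann \cite{LZ96}.

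\paragraph{Generation with full memory.}
Intersecting consistent languages goes back to \cite{KM24} for finite collections. Li, Raman, and Tewari \cite{LRT25} and Charikar and Pabbaraju \cite{CP25} extended it to countable ones. Li, Han, Jiang, and Gao \cite{LHJG26} give a short proof of the theorem of \cite{KM24} using finite witnesses, but their generator must remember which witnesses have appeared. Density was introduced to this setting by Kleinberg and Wei \cite{KW25}, and Cai et al.\ \cite{CLSWZ26} simplified the full-memory algorithms for it.

\paragraph{Nearest neighbors and iteration.}
Our map $f$ is a nearest-neighbor rule that looks forward. Its analysis is a discrete relative of the familiar fact that nearest-neighbor distances shrink to zero, as used by Cover and Hart \cite{CH67}. The possibility of feeding a generator its own outputs is noted, for full-memory generators, in \cite{LRT25}.

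\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The domain is countably infinite and has a fixed canonical ordering, through which we identify it with $\N=\{1,2,\dots\}$. We write $[k]=\{1,\dots,k\}$. A \emph{language} is an infinite subset of $\N$. An \emph{enumeration} of $K$ is a sequence $x_1,x_2,\dots$ whose set of values is $K$. It is \emph{finitely repeating} if each value occurs finitely often, and \emph{repetition-free} if each occurs once.

\begin{definition}[Generators]
A set-based generator outputs an infinite set $G_t\subseteq\N$ on each round $t$. It \emph{generates $\cL$ in the limit} if, for every $K\in\cL$ and every allowed enumeration of $K$, we have $G_t\subseteq K$ for all large $t$. The memory models are as follows.
\begin{enumerate}
\item \textbf{Memoryless:} $G_t$ is a fixed function of $x_t$.
\item \textbf{Window of width $W$:} for $t\geq W$, $G_t$ is a fixed function of $(x_{t-W+1},\dots,x_t)$.
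\item \textbf{Buffer of size $b$:} $B_0=\emptyset$, and both $G_t$ and a set $B_t\subseteq B_{t-1}\cup\{x_t\}$ of size at most $b$ are fixed functions of $(B_{t-1},x_t)$.
\end{enumerate}
\end{definition}

\begin{definition}[Minimax density]
Let $K_{\leq n}$ be the first $n$ elements of $K$, and let
\[
\up(S;K)=\limsup_{n\to\infty}\frac{|S\cap K_{\leq n}|}{n}\,.
\]
The minimax density of a model for size $k$ is the supremum of the $\sigma\in[0,1]$ with this property: every collection of $k$ languages is generated in the limit by some generator in the model that satisfies $\limsup_t\up(G_t;K)\geq\sigma$ for every target $K$ and every allowed enumeration.
\end{definition}

\noindent The function $\up(\,\cdot\,;K)$ is monotone and finitely subadditive, and it vanishes on finite sets. Depending on the model, \cite{KMSV26} allows either all finitely repeating enumerations or only the repetition-free ones. Our lower bounds handle the former and our upper bound uses only the latter, so Theorem~\ref{thm:density} holds under both conventions.

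\begin{definition}[Incremental learner]
An incremental learner for $\{L_1,\dots,L_k\}$ has an initial index $i_0\in[k]$ and computes $i_t\in[k]$ as a fixed function of $(i_{t-1},x_t)$. Its guess on round $t$ is $L_{i_t}$.
\end{definition}

\section{Generators without Memory}\label{sec:memoryless}

List the collection as $L_1,L_2,\dots$, with repetitions if it is finite. Write $x\equiv_n y$ if $x$ and $y$ belong to exactly the same languages among $L_1,\dots,L_n$. In particular, $x\equiv_0y$ always holds.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For each $x$, choose $f(x)>x$ so that $f(x)\equiv_n x$ for the largest possible $n\in\{0,\dots,x\}$. On input $x$, output the orbit
\[
\gen(x)=\{f(x),\ f(f(x)),\ f(f(f(x))),\ \dots\}\,,
\]
which is infinite because each step moves upward.

Let the target be $K=L_z$. The relation $\equiv_z$ has at most $2^z$ classes, so we can fix $M\geq z$ such that no $x\geq M$ is the largest element of its class. For every $x\geq M$, some $y>x$ then satisfies $y\equiv_z x$, and the choice of $f$ gives $f(x)\equiv_z x$. Hence $f$ maps $K\cap[M,\infty)$ into itself, and $\gen(x)\subseteq K$ for every $x$ in this set. A finitely repeating enumeration of $K$ stays in this set from some round on.
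\end{proof}

\subsection{Remarks on the Proof}

\begin{remark}[Access to the collection]\label{rem:oracle}
To find $f(x)$, ask for each $n\leq x$ whether some $y>x$ has $y\equiv_nx$, and then search for such a $y$ for the largest successful $n$. If the relation $x\in L_i$ is decidable, these questions are instances of the halting problem. Orbits are increasing, so the relation $y\in\gen(x)$ is then decidable with a halting oracle. The generator of \cite{KMSV26} asks whether decidable sets are infinite, which a halting oracle cannot answer in general.
\end{remark}

\begin{remark}[A variant without iteration]
If tests for infinitude are acceptable, the classes themselves can serve as outputs. On input $x$, output its $\equiv_n$-class for the largest $n\in\{0,\dots,x\}$ for which that class is infinite. All but finitely many $x\in L_z$ are at least $z$ and lie in an infinite $\equiv_z$-class, and for these the output lies in that class and hence in $L_z$. This is also a complete proof. It keeps the outline of \cite{KMSV26} and replaces their overlapping intersections by partitions.
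\end{remark}

\section{Density Bounds under Limited Memory}\label{sec:density}

We need one classical fact. We include Lubell's proof \cite{Lub66}.

\begin{fact}[Sperner \cite{Spe28}]\label{fact:sperner}
A family of subsets of $[m]$, none containing another, has at most $\beta(m)$ members.
\end{fact}

\begin{proof}
Each of the $m!$ orderings of $[m]$ has at most one member of the family as an initial segment. Each member $S$ is an initial segment of $|S|!\,(m-|S|)!\geq m!/\beta(m)$ orderings.
\end{proof}

\subsection{A Lower Bound from Minimal Labels}

For a finite collection $\cV$, let $H_\cV(x)$ be the intersection of the members of $\cV$ that contain $x$. If there are no such members, or their intersection is finite, let $H_\cV(x)=\N$. This is the intersection generator of \cite{KMSV26}.

\begin{lemma}\label{lem:lower}
Let $K\in\cV$, and suppose that at most $m$ members of $\cV$ fail to contain $K$. On any finitely repeating enumeration of $K$, we have $H_\cV(x_t)\subseteq K$ for all large $t$, and $\up(H_\cV(x_t);K)\geq1/\beta(m)$ for infinitely many $t$.
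\end{lemma}

\begin{proof}
Label $x\in K$ by the set $s(x)$ of members of $\cV$ that contain $x$ but do not contain $K$. For a label $S$, let $I_S=\{y\in K: s(y)\supseteq S\}$. Since $K\in\cV$, the intersection of the members containing $x$ is $I_{s(x)}$.

Call a label \emph{recurrent} if infinitely many elements of $K$ carry it. There are finitely many labels, so all but finitely many $x\in K$ have a recurrent one. For these $x$, the set $I_{s(x)}$ is infinite, so $H_\cV(x)=I_{s(x)}\subseteq K$. This gives the first assertion.

By Fact~\ref{fact:sperner}, at most $\beta(m)$ recurrent labels are minimal under inclusion among the recurrent labels. Every recurrent label contains a minimal one, so the sets $I_S$ with $S$ minimal cover all but finitely many elements of $K$. By subadditivity, one of them has $\up(I_S;K)\geq1/\beta(m)$. It is the output whenever $s(x_t)=S$, which happens infinitely often because $S$ is recurrent.
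\end{proof}

\subsection{An Upper Bound for Every Window}

\begin{lemma}\label{lem:upper}
For each $k\geq3$, there are a collection $\cL$ of $k$ languages, a target $K\in\cL$, and a repetition-free enumeration of $K$ with the following property. For every $W$, every window-$W$ generator that generates $\cL$ in the limit from repetition-free enumerations has $\up(G_t;K)\leq1/\beta(k-1)$ for all large $t$.
\end{lemma}

\begin{proof}
Let $r=\beta(k-1)$, and let $S_1,\dots,S_r$ be the subsets of $[k-1]$ of size $\lfloor(k-1)/2\rfloor$. Let $A_1,\dots,A_r$ be the residue classes modulo $r$, and let $Z$ be the set of squares. The collection consists of $K=\N$ and
\[
L_j=Z\cup\bigcup_{i:\,j\in S_i}A_i\qquad(j\in[k-1])\,.
\]
These $k$ languages are distinct: for $j\neq j'$, some $S_i$ contains $j$ but not $j'$, and then the nonsquares of $A_i$ lie in $L_j\setminus L_{j'}$. Since no $S_i$ is contained in another,
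\begin{equation}\label{eq:meet}
\bigcap_{j\in S_i}L_j=Z\cup A_i\,,\qquad\text{and}\qquad \up(Z\cup A_i;K)=1/r\,.
\end{equation}
Enumerate $K$ by presenting the $n$th nonsquare on round $n^2$, and the squares in increasing order on the other rounds.

Fix $W$ and a generator as in the statement. For each $j$, only finitely many rounds $t$ have their window inside $L_j$ and $G_t\not\subseteq L_j$. Otherwise, take infinitely many such rounds at least $W$ apart, so that their windows are disjoint. Write these windows one after another, following each by one of the remaining elements of $L_j$ as long as any are left. The result is a repetition-free enumeration of $L_j$ on which the generator errs infinitely often.

Gaps between squares tend to infinity, so every late window contains at most one nonsquare. It therefore lies in $Z\cup A_i$ for some $i$, and so in every $L_j$ with $j\in S_i$. By the previous paragraph, for large $t$ the output $G_t$ also lies in all these $L_j$. Now \eqref{eq:meet} gives $\up(G_t;K)\leq1/r$.
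\end{proof}

\noindent For $W=1$, the same proof applies to every repetition-free enumeration of $K$.

\subsection{Proof of Theorem~\ref{thm:density}}

\begin{proof}
\textbf{No memory and windows.} Lemma~\ref{lem:lower}, with $\cV=\cL$ and $m=k-1$, gives $\rho^{\rm mem}(k)\geq1/\beta(k-1)$. A memoryless generator is a window generator, so $\rho^{\rm win}(k,W)\geq\rho^{\rm mem}(k)$. Finally, $\rho^{\rm win}(k,W)\leq1/\beta(k-1)$ by Lemma~\ref{lem:upper} when $k\geq3$. For $k\leq2$ this bound is $1$ and holds trivially.

\smallskip\noindent
\textbf{Buffers.} We use the greedy rule of \cite{KMSV26}. Let $\cV_t=\{L\in\cL:B_t\subseteq L\}$. On round $t$, output $H_{\cV_{t-1}}(x_t)$. Add $x_t$ to the buffer if there is room and some member of $\cV_{t-1}$ omits $x_t$, and never remove anything. The collections $\cV_t$ decrease to a final value $\cV$, which has $K$ as a member.

If the buffer fills, each of the $b$ insertions has removed a language, so $\cV$ has at most $k-b-1$ members besides $K$. If it never fills, each $x_t$ lies in every member of $\cV_t$, so every member of $\cV$ contains $K$. In both cases, Lemma~\ref{lem:lower} applies to $\cV$ with $m=\max\{k-b-1,0\}$. The outputs equal $H_\cV(x_t)$ for all large $t$, which proves the bound.
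\end{proof}

\section{Identification from the Last Guess}\label{sec:ident}

A collection of $k$ languages partitions $\N$ into at most $2^k$ \emph{cells}, where two elements share a cell if they belong to the same languages. Let $w(L)$ be the number of infinite cells contained in $L$.

\subsection{Proof of Theorem~\ref{thm:ident}}

\begin{proof}
Number the languages so that $w(L_1)\leq\dots\leq w(L_k)$. Start at index $1$, and advance by one whenever the current guess omits the current example and the index is below $k$.

Let $K=L_z$. The learner never leaves index $z$, so it settles at some $i\leq z$. If $i=z$, we are done. Otherwise $i<k$, so all late examples lie in $L_i$ and $K\setminus L_i$ is finite. Every infinite cell in $K$ therefore lies in $L_i$. Since $w(L_i)\leq w(K)$, the two languages contain the same infinite cells. Their symmetric difference is thus a finite union of finite cells.
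\end{proof}

\section{Conclusion}

All three positive results rest on the fact that finitely many languages allow only finitely many membership patterns. For generation, every pattern on $L_1,\dots,L_z$ seen late enough appears again, so a best-match successor eventually preserves the target. For density, the minimal recurrent patterns form an antichain. For identification, the recurrent patterns inside a language determine it up to a finite set.

\end{document}
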